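\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{The Existence of Distributive Laws Is \texorpdfstring{$\Sigma^1_1$}{Sigma-1-1}-Complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Existence of Distributive Laws Is $\Sigma^1_1$-Complete}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Categorical semantics}
\ccsdesc{Theory of computation~Computability}
\keywords{Monad, distributive law, no-go theorem, equational theory, high undecidability}

\usepackage{mathtools,stmaryrd}

\crefname{theorem}{Thm.}{Thms}
\crefname{section}{\S}{\S\S}
\crefname{definition}{Def.}{Defs}
\crefname{example}{Ex.}{Exs}
\crefname{corollary}{Cor.}{Cors}
\crefname{proposition}{Prop.}{Props}
\crefname{lemma}{Lem.}{Lems}
\crefname{appendix}{Appendix}{Appendices}

\newcommand{\Set}{\mathbf{Set}}
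\newcommand{\NN}{\mathbb{N}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mDQ}{\mathbb{D}_{\mathbb{Q}}}
\newcommand{\Pf}{\mathbb{P}_{\mathrm{fin}}}
\newcommand{\Pfp}{\mathbb{P}_{\mathrm{fin}}^{+}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\pick}{\mathsf{pick}}
\newcommand{\wdt}{\mathsf{wd}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\tv}[1]{\llbracket #1\rrbracket}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\maketitle

\begin{abstract}
We determine the complexity of the question whether two monads on $\mathbf{Set}$ admit a distributive law $ST\to TS$. For monads given by finitely many operations and equations, the question is \emph{$\Sigma^1_1$-complete}. It remains so when $T$ is fixed to be the finite powerset, nonempty finite powerset, multiset, or rational distribution monad, and it is $\Sigma^1_1$-hard for the distribution and valuation monads with real weights. For the powerset and distribution monads, the same holds for weak distributive laws. Hence no arithmetical condition on presentations characterizes the existence of a law. The proof attaches to each primitive recursive tree a finitely presented monad that distributes over $T$ exactly when the tree has an infinite path. As applications, we obtain a finitely presented monad that does not distribute over the finite powerset monad although no finite counterexample shows this, and another that does distribute over it, but by no hyperarithmetical law.
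\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph*{Combining effects}
Computational effects such as nondeterminism and probabilistic choice are modeled by monads~\cite{Moggi}. The standard way to layer one effect over another is a \emph{distributive law} $\delta\colon ST\to TS$, which makes the functor $TS$ a monad~\cite{Beck}. Such a law need not exist: Plotkin showed that probability does not distribute over nondeterminism (see~\cite{VW}). The basic problem of the subject is therefore to tell, from equational presentations of two monads, whether there is a law between them.

\subparagraph*{Two kinds of criteria}
The problem has been approached from both sides. \emph{Sufficient} conditions restrict the way in which the equations of $S$ use variables~\cite{MM,DPS}. Fujii, Tsai, Montacute, and Hasuo~\cite{FTMH} unify these conditions: for a symmetric verbal category $\W$, every $\W$-operadic monad distributes canonically over every $\W$-commutative monad. \emph{Necessary} conditions take the form of no-go theorems~\cite{KS,ZM}, which extract a contradiction from equations such as idempotence and unitality.

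A gap remains between the two. As noted in~\cite{FTMH}, a pair of monads outside the scope of the canonical construction may still have a law. For the \emph{full} powerset monad, the corresponding gap for functors has recently been closed: an accessible functor distributes over it iff the functor preserves weak pullbacks, and the law is then unique~\cite{GHNSW}. One may hope that a criterion of this kind exists in general, or at least for the finitely supported monads in everyday use.

\subparagraph*{The existence problem is $\Sigma^1_1$-complete (\cref{sec:complexity})}
We show that there is no such criterion. A distributive law between finitely presented monads is a function on terms that satisfies countably many equations. Its existence is thus a $\Sigma^1_1$ statement, that is, one of the form ``there is a function $\NN\to\NN$ with a given arithmetical property''. Our main result (\cref{thm:main}) says that this obvious upper bound is exact, already when $T$ is the finite powerset monad or the multiset monad.

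This is much stronger than undecidability. The word problems of finite presentations are recursively enumerable. So any condition that quantifies over terms and asks which equations between them are provable is arithmetical, and \cref{thm:main} excludes all such conditions at once.

The next three paragraphs outline the proof.

\subparagraph*{The theory of a tree (\cref{sec:theory})}
From a primitive recursive tree $\tau$ we build a finite equational theory $\mS_\tau$. Some elements of an $\mS_\tau$-algebra are \emph{values}, on which one can do arithmetic. Every element $x$ has two associated values: a finite set $c(x)$, its \emph{content}, and a node $o(x)$ of $\tau$ whose length is one less than the size of $c(x)$. There is also a product $x*y$. If $c(x)$ has at least two members, then the contents of $x,\ x*x,\ \dots$ grow, and the equations make the nodes $o(x),\ o(x*x),\ \dots$ extend one another. So an element with such a content carries a path.

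\subparagraph*{From paths to laws (\cref{sec:path-to-law})}
Giving a law amounts to extending the operations of each algebra $A$ to $TA$, compatibly with the monad structure of $T$. We give a formal combination the union of the contents of its members, so large contents appear in $TA$ even if there are none in $A$. An infinite path of $\tau$ supplies the nodes that they need. The difficulty is that $A$ may already carry other paths, and that the choices must agree under the multiplication $TTA\to TA$.

\subparagraph*{From laws to paths (\cref{sec:law-to-path})}
Conversely, there is an algebra $N$ on the natural numbers in which all contents are singletons. We show that an \emph{arbitrary} law adds no new values to $N$, so that the values of $TN$ are standard numbers. A symmetry argument then shows that $TN$ has an element whose content has at least two members. Its path is an infinite path of $\tau$.

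\subparagraph*{Contributions and organization}
After the preliminaries in \cref{sec:prelim}, the paper has the following parts.
\begin{itemize}
\item We construct $\mS_\tau$ and prove that it distributes over $T$ iff $\tau$ has an infinite path (\cref{sec:theory,sec:path-to-law,sec:law-to-path}). The proof is uniform over a class of semiring-weighted monads $T$.
\item We deduce $\Sigma^1_1$-completeness of the existence problem, for distributive laws and for weak distributive laws (\cref{thm:main}).
\item We show that finite counterexamples do not suffice to refute the existence of laws, and that a law may exist without any law being computable, or even hyperarithmetical (\cref{sec:applications}).
\end{itemize}
The central arguments are in the main text. The remaining proofs are in \cref{sec:proofs}.

\subparagraph*{Related work}
The closest undecidability result that we know is due to Parlant, Rot, Silva, and Westerbaan~\cite{PRSW}: one cannot decide whether a finitely presented monad preserves a given equation. It concerns the canonical lifting of operations, and the monad $T$ varies. We fix $T$ and allow all liftings. We know of no earlier result on the complexity of the existence of a law.

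Distributive laws correspond to \emph{composite theories}~\cite{PS,RZHE}. Rosset, Zwart, Hansen, and Endrullis~\cite{RZHE} study when the evident minimal set of distribution axioms presents the composite, and show that it may fail to do so. \Cref{cor:noncomputable} shows that there need not be any recursively enumerable presentation.

Several tools are borrowed. Expressing case distinctions by equations is the technique of discriminator varieties~\cite{McKenzie,BS}. Specifying arithmetic by finitely many equations with auxiliary operations is standard in the theory of data types~\cite{BT}. The elementwise lifting of operations subject to linear equations goes back to~\cite{Gautam,MM}. The use of naturality to constrain an unknown law follows Plotkin's argument and its descendants~\cite{VW,KS,ZM}.

\section{Preliminaries}\label{sec:prelim}
All monads are on $\Set$. A \emph{finite presentation} consists of a finite signature of finitary operations and a finite set of equations. We use the same symbol $\mS$ for a presentation and its monad, so that $SX$ is the free $\mS$-algebra on $X$. Algebras are Eilenberg--Moore algebras, or equivalently models of the equations.

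For a commutative semiring $R$, the monad $\mM^R$ sends $X$ to the set of finite formal combinations $t=\sum_j s_j\pt{x_j}$ with $s_j\in R$ and $x_j\in X$. Its unit is $\eta(x)=\pt x$, and its multiplication evaluates a combination of combinations. We write $t(x)$ for the coefficient of $x$, $\supp t$ for $\{x\mid t(x)\neq0\}$, and $\zero$ for the empty combination. The \emph{weight} of $t$ is $\sum_x t(x)$. The combinations of weight $1$ form a submonad $\mA^R$. Both monads are commutative.

\begin{definition}[weighted monad]\label{def:weighted}
A commutative semiring $R$ is \emph{positive} if $0\neq1$ and $R\setminus\{0\}$ is closed under addition and multiplication. A \emph{weighted monad} is a monad $\mM^R$ with $R$ positive, or a monad $\mA^R$ with $R$ positive and $1+1$ invertible in $R$.\lipicsEnd
\end{definition}

\begin{example}\label{ex:weighted}
The following monads are weighted.
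\begin{bracketenumerate}
\item The finite powerset monad $\Pf=\mM^{2}$ and the nonempty finite powerset monad $\Pfp=\mA^{2}$, where $2$ is the Boolean semiring.
\item The multiset monad $\mM=\mM^{\NN}$.
\item The valuation monad $\mM^{\mathbb R_{\ge0}}$, the distribution monad $\mD=\mA^{\mathbb R_{\ge0}}$, and the rational distribution monad $\mDQ=\mA^{\mathbb Q_{\ge0}}$.\lipicsEnd
\end{bracketenumerate}
\end{example}

In a weighted monad $\mT=(T,\eta,\mu)$ nothing cancels. We use this in the form
\begin{equation}\label{eq:supp}
\supp\bigl(Th(t)\bigr)=h(\supp t),\qquad \supp\mu(\mathbf t)=\textstyle\bigcup_{u\in\supp\mathbf t}\supp u .
\end{equation}

\begin{definition}[distributive law \cite{Beck}, weak distributive law \cite{Garner}]\label{def:law}
A \emph{distributive law of $\mS$ over $\mT$} is a natural transformation $\delta\colon ST\to TS$ such that
\begin{align*}
\delta\circ\eta^{\mS}T&=T\eta^{\mS}, & \delta\circ\mu^{\mS}T&=T\mu^{\mS}\circ\delta S\circ S\delta,\\
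\delta\circ S\eta^{\mT}&=\eta^{\mT}S, & \delta\circ S\mu^{\mT}&=\mu^{\mT}S\circ T\delta\circ\delta T.
\end{align*}
If there is one, $\mS$ \emph{distributes over} $\mT$. A \emph{weak} distributive law is required to satisfy all of these axioms except the one for $\eta^{\mS}$.\lipicsEnd
\end{definition}

\begin{proposition}[\cite{Beck}]\label{prop:beck}
Distributive laws of $\mS$ over $\mT$ correspond bijectively to \emph{liftings}. A lifting assigns to each $\mS$-algebra $A$ an $\mS$-algebra structure on $TA$, in such a way that $\eta_A\colon A\to TA$, $\mu_A\colon TTA\to TA$, and $Th$ for every homomorphism $h$ are homomorphisms. If $\alpha\colon SA\to A$ is the structure of $A$, then the structure of $TA$ is $T\alpha\circ\delta_A$.\qed
\end{proposition}

Given a lifting, each homomorphism $h\colon SX\to TA$ extends to a homomorphism
\begin{equation}\label{eq:dagger}
h^\dagger=\mu_A\circ Th\colon TSX\to TA,\qquad h^\dagger\bigl(\textstyle\sum_j s_j\pt{w_j}\bigr)=\sum_j s_j\,h(w_j).
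\end{equation}

A \emph{tree} is a nonempty set of finite sequences of natural numbers that is closed under prefixes. A \emph{path} is an infinite sequence all of whose finite prefixes lie in the tree. Hardness always refers to computable many-one reductions. We use the following classical facts, due to Kleene.

\begin{proposition}[see {\cite[Chap.~16]{Rogers}} and \cite{Sacks}]\label{prop:kleene}
\begin{bracketenumerate}
\item For each $\Sigma^1_1$ set $P\subseteq\NN$, one can compute from $e$ a primitive recursive definition of a tree that has a path iff $e\in P$.
\item Some $\Sigma^1_1$ set is not $\Pi^1_1$, and hence not arithmetical.
\item Some primitive recursive tree has a path but no hyperarithmetical path.\qed
\end{bracketenumerate}
\end{proposition}

These facts are often stated for recursive trees. This makes no difference: keeping a sequence of length $k$ unless one of its prefixes is rejected within $k$ steps gives a primitive recursive tree with the same paths.

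\section{The Theory of a Tree}\label{sec:theory}
In this section we fix a tree $\tau$, given by a primitive recursive definition, and construct $\mS_\tau$. We first recall how equations can express case distinctions. We then describe the values, state the axioms, and give two algebras that will be needed later.

\subsection{Switching Algebras}
Let $\Omega$ be a finite signature containing constants $0,1$ and a $4$-ary symbol $\sw$.

\begin{definition}[switching algebra]
An $\Omega$-algebra is a \emph{switching algebra} if $0\neq1$, and $\sw(a,b,u,v)$ equals $u$ when $a=b$ and $v$ otherwise.\lipicsEnd
\end{definition}

A quantifier-free $\Omega$-formula $\varphi$ is translated into a term $\tv\varphi$ by
\[
\tv{s=t}=\sw(s,t,1,0),\qquad \tv{\neg\varphi}=\sw(\tv\varphi,1,0,1),\qquad \tv{\varphi\wedge\psi}=\sw(\tv\varphi,1,\tv\psi,0).
\]
In a switching algebra, $\tv\varphi$ is $1$ where $\varphi$ is true and $0$ elsewhere. For a finite set $\Phi$ of quantifier-free formulas, let $E(\Phi)$ be the following finite set of equations, in which $[u,v]$ abbreviates $\sw(a,b,u,v)$:
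\begin{gather*}
\sw(a,a,u,v)=u,\qquad \sw(0,1,u,v)=v,\qquad [a,b]=b,\qquad [u,u]=u,\\
[[u,v],w]=[u,w]=[u,[v,w]],\\
[\omega(\vec u),\omega(\vec v)]=\omega([u_1,v_1],\dots,[u_k,v_k])\quad(\omega\in\Omega),\qquad \tv\varphi=1\quad(\varphi\in\Phi).
\end{gather*}
They hold in every switching algebra that satisfies $\Phi$, with free variables read universally.

\begin{definition}[stalk]
Let $V$ be a model of $E(\Phi)$. A \emph{stalk} of $V$ is a homomorphism $\pi\colon V\to K$ to a switching algebra $K$ that satisfies $\Phi$. A statement about elements of $V$ holds \emph{at $\pi$} if it holds for their images in $K$.\lipicsEnd
\end{definition}

\begin{proposition}[cf.\ \cite{McKenzie} and {\cite[\S~IV.9]{BS}}]\label{prop:stalks}
Two elements of a model of $E(\Phi)$ are equal iff they are equal at every stalk.\qed
\end{proposition}

\subsection{Values}\label{subsec:values}
We read a natural number in three ways: as itself, as a finite set of numbers (the positions of the ones in its binary expansion), and as a finite sequence (under a standard primitive recursive bijection). The number $0$ codes both the empty set $\emptyset$ and the empty sequence $\epsilon$. Let $\cN$ be the algebra on $\NN$ with the following primitive recursive operations.
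\begin{itemize}
\item \emph{Numbers:} $0$, $1$, $\suc$, $+$, $\sw$, and the characteristic function of $\le$.
\item \emph{Sets:} the union $a\cup b$; the sumset $a\boxplus b=\{x+y\mid x\in a,\ y\in b\}$; the translates $g_i(a)=\{x\oplus i\mid x\in a\}$ for $i=1,2$, where $\oplus$ is bitwise exclusive or; the least member $\pick(a)$, with $\pick(\emptyset)=0$; and the \emph{width} $\wdt(a)=\max(|a|-1,0)$.
\item \emph{Sequences:} the length $\len(w)$; the prefix $w\res k$ of length $\min(k,\len(w))$; and the characteristic function $\chi$ of $\tau$.
\item The finitely many auxiliary functions in primitive recursive definitions of the above.
\end{itemize}
From now on $\Omega$ is the signature of $\cN$. We write $v\preceq w$ for the \emph{equation} $v=w\res\len(v)$, which in $\cN$ says that $v$ is a prefix of $w$.

Let $\Phi$ consist of the following quantifier-free facts. All of them are true in $\cN$.
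\begin{description}
\item[(F0)] The equations in the primitive recursive definitions of the operations from $0$ and $\suc$.
\item[(F1)] $\le$ is a linear order with least element $0$. The operation $+$ is associative, commutative, and monotone, with unit $0$. If $a\le\suc(b)$, then $a\le b$ or $a=\suc(b)$.
\item[(F2)] $\cup$ is associative, commutative, and idempotent, with unit $\emptyset$. The maps $g_i$, $a\boxplus(-)$, and $(-)\boxplus a$ preserve $\cup$ and $\emptyset$. If $a,b\neq\emptyset$, then $a\boxplus b\neq\emptyset$.
\item[(F3)] $\wdt(\emptyset)=0$ and $\wdt(a)\le\wdt(a\cup b)\le\wdt(a)+\wdt(b)+1$. If $a,b\neq\emptyset$, then $\wdt(a)+\wdt(b)\le\wdt(a\boxplus b)$. If $\wdt(a)=\wdt(b)=0$, then $\wdt(a\boxplus b)=0$.
\item[(F4)] $\preceq$ is a partial order with least element $\epsilon$. We have $w\res k\preceq w$, and $\len(w\res k)=k$ if $k\le\len(w)$. If $v,v'\preceq w$ and $\len(v)\le\len(v')$, then $v\preceq v'$. If $v\preceq w$ and $\chi(w)=1$, then $\chi(v)=1$.
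\end{description}
The middle clause of (F3) is the elementary bound $|a\boxplus b|\ge|a|+|b|-1$ for nonempty finite sets of integers.

Let $K$ be a switching algebra satisfying $\Phi$. By (F0), the map $k\mapsto\suc^k(0)$ is a homomorphism $\cN\to K$, and we use it to regard numbers as elements of $K$. In general $K$ has further, nonstandard, elements. By (F1), every nonzero element of $K$ is $\ge1$. By (F4), $\epsilon$ is the only element of length $0$.

\subsection{The Axioms}

\begin{definition}[$\mS_\tau$]\label{def:theory}
The signature of $\mS_\tau$ consists of $\Omega$, unary symbols $r,c,o,\gamma_1,\gamma_2$, and a binary symbol $*$. We abbreviate $\wdt(c(x))$ to $n(x)$. The axioms are as follows.
\begin{description}
\item[(S1)] $r(r(x))=r(x)$, \ $r(c(x))=c(x)$, \ $r(o(x))=o(x)$, \ and, for each $\omega\in\Omega$,
\[\omega(x_1,\dots,x_k)=\omega(r(x_1),\dots,r(x_k))=r(\omega(x_1,\dots,x_k)).\]
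\item[(S2)] The equations $E(\Phi)$, with every variable $a$ replaced by $r(a)$.
\item[(S3)] $\gamma_i(\gamma_i(x))=x$ for $i=1,2$, and $*$ is associative and commutative.
\item[(S4)] $c(\gamma_i(x))=g_i(c(x))$, \ $c(x*y)=c(x)\boxplus c(y)$, \ and \ $r(x)=\pick(c(x))$.
\item[(S5)] $\chi(o(x))=1$, \ $\len(o(x))=n(x)$, \ $o(x)\preceq o(x*x)$, \ and \ $o(x*y)\preceq o(x*x*y)$.
\end{description}
When the weighted monad under consideration is of the form $\mA^R$, we add one more axiom:
\begin{description}
\item[(S6)] $\tv{c(x)\neq\emptyset}=1$.\lipicsEnd
\end{description}
\end{definition}

This is a finite presentation, and it can be computed from the definition of $\tau$.

The \emph{values} of an $\mS_\tau$-algebra $A$ are the elements of $\Val A=\{a\in A\mid r(a)=a\}$. By (S1) and (S2) they form a model of $E(\Phi)$, and each homomorphism $A\to A'$ restricts to a homomorphism $\Val A\to\Val A'$. By a stalk of $A$ we mean a stalk of $\Val A$.

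\subsection{Examples}

\begin{example}[the algebra $N$]\label{ex:N}
Extend $\cN$ by
\[
r(x)=x,\qquad c(x)=\{x\},\qquad o(x)=\epsilon,\qquad \gamma_i(x)=x\oplus i,\qquad x*y=x+y.
\]
Then $n(x)=0$ for all $x$, and (S1)--(S6) hold. We call this algebra $N$. It exists for every tree $\tau$, and $\Val N=\cN$.\lipicsEnd
\end{example}

\begin{example}[simple elements]\label{ex:simple}
Let $G$ be the group $\langle\gamma_1,\gamma_2\mid\gamma_1^2=\gamma_2^2=1\rangle$. For a set $X$, let $\gamma_i$ act on $(G\times X)+\{\infty\}$ by left multiplication, fixing $\infty$, and let every other operation be constantly $\infty$. This is an $\mS_\tau$-algebra.

Call an element of the free algebra $SX$ \emph{simple} if it has the form $gx$ with $g\in G$ and $x\in X$. Evaluating terms in the algebra just defined gives three facts.
\begin{bracketenumerate}
\item The elements $gx$ are pairwise distinct.
\item A term that contains an operation other than $\gamma_1,\gamma_2$ does not denote a simple element. Hence a homomorphism $SX\to SY$ sends non-simple elements to non-simple elements.
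\item A generator $x$ lies in the subalgebra generated by $X_0\subseteq X$ only if $x\in X_0$.\lipicsEnd
\end{bracketenumerate}
\end{example}

\section{From Paths to Distributive Laws}\label{sec:path-to-law}
This section proves one direction of the reduction.

\begin{theorem}\label{thm:path-to-law}
Let $\mT$ be a weighted monad. If $\tau$ has a path, then $\mS_\tau$ distributes over $\mT$.
\end{theorem}

Fix a path $f$ of $\tau$, and let $f_k\in\NN$ be the code of its prefix of length $k$. We shall define a lifting. The only delicate operation is $o$. We prepare for it by attaching a chain of nodes to each finite set of elements.

\subsection{Branches}
Let $A$ be an $\mS_\tau$-algebra and $\pi\colon\Val A\to K$ a stalk. In this subsection all statements about values are read at $\pi$.

An element $x\in A$ is \emph{void} if $c(x)=\emptyset$, and \emph{wide} if $n(x)\neq0$. A \emph{product} is a nonempty $*$-product. By (S4), (F2), and (F3):
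\begin{itemize}
\item a wide element is not void;
\item a product is void iff one of its factors is void;
\item a product of non-void elements is wide iff one of its factors is wide.
\end{itemize}

\begin{definition}[branch]\label{def:branch}
Let $Z\subseteq A$ be a finite set of non-void elements. A \emph{word over $Z$} is a product of elements of $Z$ in which every element of $Z$ occurs. The \emph{branch} of $Z$ is the subset
\[
B_\pi(Z)=\begin{cases}
\{v\in K\mid v\preceq f_k\text{ for some }k\in\NN\}&\text{if $Z$ has no wide element,}\\
\{v\in K\mid v\preceq o(p)\text{ for some word $p$ over $Z$}\}&\text{otherwise.}
\end{cases}\lipicsEnd
\]
\end{definition}

Thus $f$ is consulted only when $Z$ does not carry a path of its own. The case distinction is necessary: the width of a wide element may be nonstandard, and then no $f_k$ is long enough.

\begin{proposition}\label{prop:branch}
Let $Z$ be as in \cref{def:branch}.
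\begin{bracketenumerate}
\item $B_\pi(Z)$ is closed under prefixes, and its members $v$ satisfy $\chi(v)=1$. If $v,v'\in B_\pi(Z)$ and $\len(v)\le\len(v')$, then $v\preceq v'$. In particular, it has at most one member of each length.
\item $B_\pi(Z)$ has a member of length $\ell=\wdt\bigl(\bigcup_{z\in Z}c(z)\bigr)$. For any number $m\ge|Z|$, this member is $f_m\res\ell$ if $Z$ has no wide element. Otherwise it is $o(p)\res\ell$, where $p$ is the word in which each $z\in Z$ occurs $m+1$ times.
\item Let $Z'$ be a finite set of products of elements of $Z$, such that each element of $Z$ occurs in at least one of these products. Then $B_\pi(Z')\subseteq B_\pi(Z)$.\qed
\end{bracketenumerate}
\end{proposition}

\subsection{The Construction}\label{subsec:construction}
Let $A$ be an $\mS_\tau$-algebra and $t\in TA$. Define two values of $A$ by
\[
\hat c(t)=\textstyle\bigcup_{x\in\supp t}c(x),\qquad \hat n(t)=\wdt(\hat c(t)).
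\]
The union is well defined because the semilattice laws hold at every stalk, and hence in $\Val A$. Given a stalk $\pi$, let $t^\circ$ be the set of those elements of $\supp t$ that are not void at $\pi$. Then $\hat c(t)=\bigcup_{z\in t^\circ}c(z)$ at $\pi$, and $\hat c(t)=\emptyset$ at $\pi$ iff $t^\circ$ is empty.

We claim that there is a unique value $\hat o(t)\in\Val A$ such that
\begin{equation}\label{eq:ohat}
\text{at every stalk $\pi$,\quad $\hat o(t)$ is the member of $B_\pi(t^\circ)$ of length $\hat n(t)$.}
\end{equation}
Uniqueness follows from \cref{prop:stalks}. For existence, put $m=|\supp t|$. There are finitely many possibilities for which elements of $\supp t$ are void and which are wide. Each possibility is described by a quantifier-free formula $\varphi$ in the values $c(x)$, $x\in\supp t$. For each possibility, \cref{prop:branch}(2) names a value that does not otherwise depend on $\pi$. Combining these values by nested uses of $\sw(\tv\varphi,1,-,-)$ gives $\hat o(t)$.

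The operations on $TA$ are defined as follows, where $\omega\in\Omega$:
\begin{align*}
\gamma_i(t)&=\textstyle\sum_x t(x)\,\pt{\gamma_i(x)}, & t*u&=\textstyle\sum_{x,y}t(x)u(y)\,\pt{x*y},\\
c(t)&=\pt{\hat c(t)}, & o(t)&=\pt{\hat o(t)},\\
r(t)&=\pt{\pick(\hat c(t))}, & \omega(t_1,\dots,t_k)&=\bigl\langle\omega\bigl(\pick(\hat c(t_1)),\dots,\pick(\hat c(t_k))\bigr)\bigr\rangle.
\end{align*}
The first line is the canonical elementwise lifting, as in~\cite{MM,FTMH}. The other operations inspect the whole support of their argument and return a single value. We verify in \cref{proof:path-to-law} that these definitions form a lifting, which proves \cref{thm:path-to-law}.

\begin{example}
Let $\mT=\Pf$ and $A=N$. Starting from $t_0=\{0,1\}$, put $t_{k+1}=t_k*t_k$. Then $t_k=\{0,1,\dots,2^k\}$, its content has width $2^k$, and $o(t_k)=\{f_{2^k}\}$. So the law reads more and more of the path as the finite sets grow.\lipicsEnd
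\end{example}

\section{From Distributive Laws to Paths}\label{sec:law-to-path}
We now prove the converse. No assumption is made on the shape of the law.

\begin{theorem}\label{thm:law-to-path}
Let $\mT$ be a weighted monad. If $\mS_\tau$ distributes over $\mT$, then $\tau$ has a path.
\end{theorem}

Throughout the section we fix an arbitrary lifting (\cref{prop:beck}). We first determine its values and its action of the involutions $\gamma_i$, and then extract the path.

\subsection{A Lifting Adds No Values}

\begin{proposition}\label{prop:pure}
For every $\mS_\tau$-algebra $A$, the unit $\eta_A$ restricts to an isomorphism $\Val A\to\Val TA$.
\end{proposition}
\begin{proof}
The unit is an injective homomorphism, so it suffices to show that each $t\in\Val TA$ has the form $\pt a$. The elements $T\eta_A(t)$ and $\eta_{TA}(t)$ are values of $TTA$. Put
\[
\mathbf y=\sw\bigl(T\eta_A(t),\,\eta_{TA}(t),\,1,\,0\bigr)\in\Val TTA .
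\]
The homomorphism $\mu_A$ sends $\mathbf y$ to $\sw(t,t,1,0)$, which is the constant $1$ of $TA$, namely $\pt1$. By \eqref{eq:supp}, every $u\in\supp\mathbf y$ is supported in $\{1\}$.

Next let $h\colon A\to I$ be the homomorphism to the one-element algebra $I=\{\bullet\}$. The constants $0$ and $1$ coincide in $I$, and hence in $TTI$. So any two values $u,v$ of $TTI$ satisfy $u=\sw(0,0,u,v)=\sw(0,1,u,v)=v$. It follows that $TTh(\mathbf y)=\pt{\pt\bullet}$. By \eqref{eq:supp}, this says that $\mathbf y$ has weight $1$ and that every $u\in\supp\mathbf y$ has weight $1$.

Together, the two paragraphs give $\mathbf y=\pt{\pt1}$, which is the constant $1$ of $TTA$. Hence $T\eta_A(t)$ and $\eta_{TA}(t)$ are equal at every stalk of $TTA$, and so they are equal. Comparing their supports gives $\{\pt a\mid a\in\supp t\}=\{t\}$.
\end{proof}

\subsection{The Involutions}
The next result says that the lifted involutions act elementwise on the few combinations that we need. It follows from \cref{ex:simple} and the equation $\gamma_i(\gamma_i(x))=x$.

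\begin{proposition}\label{prop:involutions}
Let $A$ be an $\mS_\tau$-algebra, $a,b\in A$, and $\gamma\in\{\gamma_1,\gamma_2\}$.
\begin{bracketenumerate}
\item If $\mT=\mM^R$, then $\gamma(\zero)=\zero$ and $\gamma(\pt a+\pt b)=\pt{\gamma a}+\pt{\gamma b}$.
\item If $\mT=\mA^R$, then $\gamma(\tfrac12\pt a+\tfrac12\pt b)=\tfrac12\pt{\gamma a}+\tfrac12\pt{\gamma b}$.\qed
\end{bracketenumerate}
\end{proposition}

\subsection{Extracting the Path}\label{subsec:extract}
Consider the algebra $TN$, with $N$ as in \cref{ex:N}. By \cref{prop:pure} we may identify $\Val TN$ with $\cN$. For $t\in TN$, then, $c(t)$ is an actual finite set of numbers and $o(t)$ is an actual node of $\tau$.

\begin{proposition}\label{prop:wide}
There is $t\in TN$ with $n(t)\ge1$.
\end{proposition}
\begin{proof}
Suppose that every $c(t)$ has at most one member. If $\gamma_i(t)=t$, then $g_i(c(t))=c(t)$ by (S4). Since $g_i$ fixes no singleton, this forces $c(t)=\emptyset$.

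If $\mT=\mA^R$, then $\tfrac12\pt0+\tfrac12\pt1$ is fixed by $\gamma_1$ by \cref{prop:involutions}. Its content is therefore empty, contradicting (S6).

Let $\mT=\mM^R$, and write $t\equiv u$ for $c(t)=c(u)$. By \cref{prop:involutions}, both $\zero$ and $\pt0+\pt i$ are fixed by $\gamma_i$, so
\begin{equation}\label{eq:inverses}
\pt0+\pt1\;\equiv\;\zero\;\equiv\;\pt0+\pt2 .
\end{equation}
The relation $\equiv$ is a congruence of the $\mS_\tau$-algebra $TN$. Indeed, it is respected by $c$ trivially, by $\gamma_i$, $*$, and $r$ because of (S4), and by the operations in $\Omega$ because of (S1). The operation $o$ is constantly $\epsilon$, by (S5) and our assumption. Moreover $\equiv$ is the identity on values, since a value $v$ equals $\pick(c(v))$.

We claim that $\equiv$ is also respected by the addition of formal combinations. Apply \cref{prop:pure} to the free algebra $S\{x,y\}$. It gives a term $w$ with $c(\pt x+\pt y)=\pt{w(x,y)}$. For $t,u\in TN$, let $h\colon S\{x,y\}\to TN$ send $x$ to $t$ and $y$ to $u$. Applying the homomorphism $h^\dagger$ of \eqref{eq:dagger} yields
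\[
c(t+u)=w(t,u).
\]
If $t\equiv t'$ and $u\equiv u'$, then $w(t,u)\equiv w(t',u')$. Both sides are values, so they are equal, and $t+u\equiv t'+u'$. This proves the claim.

Now \eqref{eq:inverses} gives $\pt1\equiv\pt1+(\pt0+\pt2)=(\pt0+\pt1)+\pt2\equiv\pt2$. But $c(\pt1)=\{1\}$ and $c(\pt2)=\{2\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:law-to-path}]
Take $t_0$ as in \cref{prop:wide}, and put $t_{k+1}=t_k*t_k$. By (S4) and (F3), $n(t_k)\ge2^k$. By (S5), $o(t_k)$ is a node of $\tau$ of length $n(t_k)$, and it is a prefix of $o(t_{k+1})$. The union of these nodes is a path.
\end{proof}

\section{The Complexity of Existence}\label{sec:complexity}
The two preceding sections give the lower bound for distributive laws. Here we add the upper bound and the case of weak laws, and then state the main theorem.

\subsection{Candidates and Tests}

\begin{definition}[candidate, test, finite refutation]\label{def:test}
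Let $\mS$ and $\mT$ be finitary monads. Let $\mathcal X$ consist of the sets $m$, $Sm$, and $Tm$, where $m$ ranges over the finite ordinals. A \emph{candidate} is a family of functions $\delta_X\colon STX\to TSX$ indexed by $X\in\mathcal X$. A \emph{test} is the instance, at a single element, of one of the following conditions:
\begin{itemize}
\item naturality of $\delta$ along a function $m\to X$, with $m$ a finite ordinal and $X\in\mathcal X$;
\item one of the four axioms of \cref{def:law}, at a finite ordinal.
\end{itemize}
A \emph{finite refutation} is a finite set of tests such that no candidate passes them all.\lipicsEnd
\end{definition}

Plotkin's counterexample is a finite refutation in this sense. When the monads are finitely presented, a candidate is coded by a function on terms, and we call it computable or hyperarithmetical if it has such a code.

\begin{proposition}\label{prop:upper}
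\begin{bracketenumerate}
\item Restriction to $\mathcal X$ is a bijection between distributive laws and candidates that pass all tests. The same holds for weak laws if the tests for $\eta^{\mS}$ are omitted.
\item Let $\mS$ range over finite presentations, and let $\mT$ either range over finite presentations or be $\mDQ$. Then the existence of a distributive law and the existence of a weak distributive law are $\Sigma^1_1$ conditions. The existence of a finite refutation is arithmetical.\qed
\end{bracketenumerate}
\end{proposition}

\subsection{Weak Distributive Laws}
Weak laws are a standard remedy when no distributive law exists~\cite{Garner,GP}. For the monads $\mS_\tau$ they give nothing new.

\begin{proposition}\label{prop:weak}
Let $\mT$ be $\Pf$, $\Pfp$, $\mDQ$, or $\mD$. Then every weak distributive law of $\mS_\tau$ over $\mT$ is a distributive law.\qed
\end{proposition}

\subsection{The Main Theorem}

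\begin{theorem}\label{thm:main}
\begin{bracketenumerate}
\item For every weighted monad $\mT$, the set of finite presentations that distribute over $\mT$ is $\Sigma^1_1$-hard. It is $\Sigma^1_1$-complete if $\mT$ is $\Pf$, $\Pfp$, $\mM$, or $\mDQ$.
\item The set of finite presentations that have a weak distributive law over $\mT$ is $\Sigma^1_1$-complete if $\mT$ is $\Pf$, $\Pfp$, or $\mDQ$. It is $\Sigma^1_1$-hard if $\mT=\mD$.
\item The set of pairs of finite presentations that admit a distributive law is $\Sigma^1_1$-complete, and so is the set of pairs that admit a weak distributive law.
\end{bracketenumerate}
\end{theorem}
\begin{proof}
The presentation $\mS_\tau$ is computable from the definition of $\tau$. By \cref{thm:path-to-law,thm:law-to-path}, it distributes over $\mT$ iff $\tau$ has a path. So \cref{prop:kleene}(1) gives hardness in (1), and \cref{prop:weak} transfers it to (2). The monads $\Pf$, $\Pfp$, and $\mM$ are finitely presented, by the theories of unital semilattices, semilattices, and commutative monoids. This gives hardness in (3). All the upper bounds now follow from \cref{prop:upper}(2).
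\end{proof}

\section{Application: Limits of Criteria and No-Go Theorems}\label{sec:applications}
We draw three consequences for the methods discussed in \cref{sec:intro}. The first concerns criteria of any kind.

\begin{corollary}\label{cor:criteria}
Let $\mT$ be a weighted monad. Every arithmetical, or even $\Pi^1_1$, condition on finite presentations that is sufficient for distributing over $\mT$ fails to be necessary. Every arithmetical, or even $\Sigma^1_1$, condition that excludes a law over $\mT$ misses some presentation that has no law.
\end{corollary}
\begin{proof}
Otherwise the set in \cref{thm:main}(1) would be $\Pi^1_1$, contradicting \cref{prop:kleene}(2).
\end{proof}

The second concerns counterexamples. A monad is \emph{locally finite} if it sends finite sets to finite sets. Finite refutations are a complete method between two such monads, but local finiteness of $\mT$ alone is not enough.

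\begin{corollary}\label{cor:refutation}
\begin{bracketenumerate}
\item If $\mS$ and $\mT$ are finitary and locally finite, and there is no distributive law of $\mS$ over $\mT$, then there is a finite refutation.
\item There is a finitely presented monad $\mS$ that does not distribute over $\Pf$, although there is no finite refutation.
\end{bracketenumerate}
\end{corollary}
\begin{proof}
In (1), the candidates form a product of finite discrete spaces, and each test defines a closed subset. So the claim follows from compactness and \cref{prop:upper}(1).

For (2), the presentations without a finite refutation form an arithmetical set by \cref{prop:upper}(2). This set contains the set of presentations that distribute over $\Pf$, which is not arithmetical. So the inclusion is strict.
\end{proof}

The third concerns the description of laws that do exist. A \emph{composite theory} of $\mT$ after $\mS$ is an equational theory on the union of the two signatures, containing both theories, in which every term equals a $\mT$-term of $\mS$-terms that is unique as an element of $TSX$. Such theories correspond to distributive laws. The law sends an $\mS$-term of $\mT$-terms to a $\mT$-term of $\mS$-terms that is provably equal to it~\cite{PS,RZHE}.

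\begin{corollary}\label{cor:noncomputable}
There is a finitely presented monad $\mS$ that distributes over $\Pf$, but by no hyperarithmetical law. In particular, a composite theory of $\Pf$ after $\mS$ exists, but none has a recursively enumerable set of axioms.
\end{corollary}
\begin{proof}
Take $\tau$ as in \cref{prop:kleene}(3), and let $\mS=\mS_\tau$. A law exists by \cref{thm:path-to-law}.

The operations of $N$ are computable. By \cref{prop:beck} and naturality, the operations of $TN$ are therefore computable from any code of a given law $\delta$. So is the sequence $o(t_k)$ in the proof of \cref{thm:law-to-path}, since $t_0$ is a single finite set. Thus every code of $\delta$ computes a path of $\tau$, and no code is hyperarithmetical.

Finally, a composite theory with recursively enumerable axioms would yield a computable law by proof search.
\end{proof}

\section{Conclusions and Future Work}
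The existence of a distributive law between finitely presented monads is $\Sigma^1_1$-complete, and the full complexity is present over the finite powerset, multiset, and rational distribution monads. Criteria such as those of~\cite{FTMH,ZM} can be extended further, but no arithmetical extension of them is both necessary and sufficient. An exact criterion must restrict the class of monads $\mS$ or use a different $\mT$, as the one in~\cite{GHNSW} does with the full powerset monad.

Our proof leaves some cases open. For weights in $\mathbb R_{\ge0}$ we have only the lower bound. The construction uses commutativity and the absence of cancellation, so it does not cover the list monad or the abelian group monad in the role of $\mT$. We also do not know the complexity when a familiar monad is fixed in the role of $\mS$ and $\mT$ varies.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of \texorpdfstring{\cref{prop:stalks}}{the stalk property}}
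By Birkhoff's subdirect representation theorem, the elements of an algebra are separated by its nontrivial subdirectly irreducible quotients. It therefore suffices to show that every nontrivial subdirectly irreducible model $K$ of $E(\Phi)$ is a switching algebra. It then satisfies $\Phi$ because of the equations $\tv\varphi=1$.

If $0=1$ in $K$, then $u=\sw(0,0,u,v)=\sw(0,1,u,v)=v$ for all $u,v$. Hence $0\neq1$. The case $a=b$ of the definition of a switching algebra is an axiom. So fix $a\neq b$, write $[u,v]=\sw(a,b,u,v)$, and put
\[
\theta=\{(u,v)\mid[u,v]=v\},\qquad\theta'=\{(u,v)\mid[u,v]=u\}.
\]
The relation $\theta$ is reflexive. If $[u,v]=v$, then $[v,u]=[[u,v],u]=[u,u]=u$, so it is symmetric. If also $[v,w]=w$, then $[u,w]=[[u,v],w]=[v,w]=w$, so it is transitive. It is compatible with the operations, since $[-,-]$ commutes with them. Thus $\theta$ is a congruence. So is $\theta'$, by the same argument with $[u,[v,w]]=[u,w]$.

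The intersection $\theta\cap\theta'$ is the identity relation, while $(a,b)\in\theta$. By subdirect irreducibility, $\theta'$ is the identity relation. Since $[[u,v],v]=[u,v]$, the pair $([u,v],v)$ lies in $\theta'$. Hence $[u,v]=v$.\qed

\subsection{Proof of \texorpdfstring{\cref{prop:branch}}{the branch properties}}
(1) By definition, $B_\pi(Z)$ is the set of prefixes of the members of a family: either the $f_k$ or the $o(p)$. Each member $w$ of the family satisfies $\chi(w)=1$, by (F0) and by (S5) respectively. We show that the family is directed under $\preceq$. All the claims then follow from (F4).

In the first case, $f_k\preceq f_{k+1}$ holds in $\cN$, and hence in $K$. In the second case, let $p$ be a word over $Z$ and $z\in Z$. By (S3), either $p=z$ or $p=z*q$ for some $q$. In both cases (S5) gives $o(p)\preceq o(p*z)$. By induction, any two words $p,p'$ over $Z$ satisfy $o(p)\preceq o(p*p')$ and $o(p')\preceq o(p*p')$.

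(2) Put $\sigma=\sum_{z\in Z}n(z)$. Repeated use of (F3) gives $\ell\le\sigma+m$. If $Z$ has no wide element, then $\sigma=0$, and so $\ell\le m=\len(f_m)$. Otherwise $\sigma\ge1$. Products of non-void elements are non-void, so (S4) and (F3) show that $n(p)$ is at least the sum of $m+1$ copies of $\sigma$. Therefore $\len(o(p))=n(p)\ge\sigma+m\ge\ell$. In both cases the stated prefix has length $\ell$ by (F4).

(3) The elements of $Z'$ are non-void, and $Z'$ has a wide element iff $Z$ has one. If neither has, the two branches coincide. If both have, the inclusion holds because every word over $Z'$ is a word over $Z$.\qed

\subsection{Proof of \texorpdfstring{\cref{thm:path-to-law}}{the lifting theorem}}\label{proof:path-to-law}
We check that the operations of \cref{subsec:construction} form a lifting.

Consider first $\gamma_i$ and $*$. They are extended linearly and bilinearly, and $R$ is commutative. So they satisfy (S3) on $TA$, and they are preserved by $\eta_A$, $\mu_A$, and $Th$ for every homomorphism $h$. By positivity,
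\begin{equation}\label{eq:supp-ops}
\supp\gamma_i(t)=\gamma_i(\supp t),\qquad\supp(t*u)=\{x*y\mid x\in\supp t,\ y\in\supp u\}.
\end{equation}
It remains to treat $c$, $o$, $r$, and the operations in $\Omega$. By \cref{prop:stalks}, equations between values can be checked at stalks.

\subparagraph*{The unit preserves the operations}
We have $\hat c(\pt x)=c(x)$. So $\eta_A$ preserves $c$, it preserves $r$ by (S4), and it preserves the operations in $\Omega$ by (S1). For $o$, fix a stalk $\pi$. If $x$ is wide, then $o(x)$ is a member of $B_\pi(\{x\})$ of length $n(x)$, so it equals $\hat o(\pt x)$. If $x$ is not wide, then $o(x)$ and $\hat o(\pt x)$ both have length $0$, so both are $\epsilon$.

\subparagraph*{$TA$ satisfies the axioms}
The operations $r$, $c$, $o$, and $\omega\in\Omega$ on $TA$ all have their results in $\eta_A(\Val A)$, and $r$ fixes this set pointwise. Hence $\eta_A$ restricts to an isomorphism of $\Omega$-algebras from $\Val A$ onto the set of fixed points of $r$ in $TA$. This gives (S2) and, with the definition of $\omega$ on $TA$, also (S1). From now on we identify $\Val TA$ with $\Val A$, and likewise their stalks.

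The first two equations of (S4) follow from \eqref{eq:supp-ops}, (F2), and (S4) in $A$. The third holds by definition. If $\mT=\mA^R$, then supports are nonempty, so (S6) in $A$ implies (S6) in $TA$.

The first two equations of (S5) follow from \eqref{eq:ohat} and \cref{prop:branch}(1). For the last one, fix $t,u\in TA$ and a stalk $\pi$. If $t^\circ$ or $u^\circ$ is empty, then $\hat c(t*u)=\emptyset$. So $\hat o(t*u)=\epsilon$, which is a prefix of everything. Otherwise \eqref{eq:supp-ops} gives
\[
(t*u)^\circ=\{x*y\mid x\in t^\circ,\ y\in u^\circ\},\qquad
(t*t*u)^\circ=\{x*x'*y\mid x,x'\in t^\circ,\ y\in u^\circ\}.
\]
By \cref{prop:branch}(3), both $\hat o(t*u)$ and $\hat o(t*t*u)$ belong to $B_\pi(t^\circ\cup u^\circ)$. Since $\hat c(t)$ and $\hat c(t*u)$ are nonempty, (S4) and (F3) give $\hat n(t*u)\le\hat n(t*t*u)$. So $\hat o(t*u)\preceq\hat o(t*t*u)$ by \cref{prop:branch}(1). The proof of $\hat o(t)\preceq\hat o(t*t)$ is the same, with $u$ omitted.

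\subparagraph*{$Th$ is a homomorphism}
Let $h\colon A\to A'$ be a homomorphism, $t\in TA$, and $t'=Th(t)$. By \eqref{eq:supp} and the idempotence of $\cup$, we have $\hat c(t')=h(\hat c(t))$. So $Th$ preserves $c$, $r$, and the operations in $\Omega$.

For $o$, let $\pi'$ be a stalk of $A'$. Then $\pi=\pi'\circ h$ is a stalk of $A$. An element $x$ is void, or wide, at $\pi$ iff $h(x)$ is so at $\pi'$. Hence $t'^\circ=h(t^\circ)$. Moreover $h$ sends words over $t^\circ$ to words over $t'^\circ$, so $B_\pi(t^\circ)\subseteq B_{\pi'}(t'^\circ)$. At $\pi'$, the values $h(\hat o(t))$ and $\hat o(t')$ are thus members of $B_{\pi'}(t'^\circ)$ of the same length. So they are equal.

\subparagraph*{The multiplication is a homomorphism}
Since $TA$ is an $\mS_\tau$-algebra, the construction applies to it, and $\Val TTA=\Val TA=\Val A$ under our identifications. As $\mu_A\circ\eta_{TA}$ is the identity, $\mu_A$ acts as the identity on values. Let $\mathbf t\in TTA$ and $t=\mu_A(\mathbf t)$. By \eqref{eq:supp},
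\[
\hat c(\mathbf t)=\textstyle\bigcup_{u\in\supp\mathbf t}\hat c(u)=\hat c(t).
\]
So $\mu_A$ preserves $c$, $r$, and the operations in $\Omega$.

For $o$, fix a stalk $\pi$ and put $Z=t^\circ$. An element $u\in TA$ is non-void iff $u^\circ$ is nonempty. Therefore $Z=\bigcup_{u\in\mathbf t^\circ}u^\circ$, and each set in this union is nonempty. The values $\hat o(\mathbf t)$ and $\hat o(t)$ have the same length, and $\hat o(t)\in B_\pi(Z)$. So it suffices to show that $\hat o(\mathbf t)\in B_\pi(Z)$. There are two cases.
\begin{itemize}
\item Suppose that $\mathbf t^\circ$ has no wide element. By (F3), $n(x)\le\hat n(u)$ for all $x\in\supp u$. So $Z$ has no wide element either, and $B_\pi(\mathbf t^\circ)=B_\pi(Z)$.
\item Suppose that $\mathbf t^\circ$ has a wide element. Then $\hat o(\mathbf t)\preceq\hat o(P)$ for some word $P\in TA$ over $\mathbf t^\circ$. By \eqref{eq:supp-ops}, $P^\circ$ consists of the products obtained by choosing one element of $u^\circ$ for each factor $u$ of $P$. Every element of $Z$ occurs in such a product. By \cref{prop:branch}(3), $\hat o(P)\in B_\pi(P^\circ)\subseteq B_\pi(Z)$. As $B_\pi(Z)$ is closed under prefixes, it contains $\hat o(\mathbf t)$.
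\end{itemize}
We have thus defined a lifting, and \cref{prop:beck} gives a distributive law.\qed

\subsection{Proof of \texorpdfstring{\cref{prop:involutions}}{the involution property}}
We first prove the following claim: \emph{if $t\in TSX$ is supported on generators, then $\gamma(t)$ is supported on simple elements.}

Write $\gamma(t)=\sum_{j\in J}s_j\pt{w_j}$, with the $s_j$ nonzero and the $w_j$ distinct. Let $J_0$ be the set of those $j$ for which $w_j$ is simple. Consider the free algebra $SJ$, with generators $z_j$, and put $t'=\sum_{j\in J}s_j\pt{z_j}\in TSJ$. Let $h\colon SJ\to SX$ send $z_j$ to $w_j$. Then $Th(t')=\gamma(t)$, and so $Th(\gamma(t'))=\gamma(\gamma(t))=t$.

Let $v\in\supp\gamma(t')$. By \eqref{eq:supp}, $h(v)$ is a generator. By \cref{ex:simple}(2), $v$ is simple, say $v=gz_j$. Then $w_j=g^{-1}h(v)$ is simple, so $j\in J_0$. This shows that $\gamma(t')$ lies in the image of the homomorphism $TSJ_0\to TSJ$. Hence so does $t'=\gamma(\gamma(t'))$. By \cref{ex:simple}(3), $J=J_0$, which proves the claim.

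(1) Let $\mT=\mM^R$. The algebra $S\emptyset$ has no simple elements, so the claim gives $\gamma(\zero)=\zero$ in $TS\emptyset$. The same then holds in every $TA$, by applying $T$ to the homomorphism $S\emptyset\to A$. In particular $g\zero=\zero$ for all $g\in G$. By the claim, in $TS\{x,y\}$ we can write
\[
\gamma(\pt x+\pt y)=\textstyle\sum_{g\in G}p_g\pt{gx}+\sum_{g\in G}q_g\pt{gy}
\]
with finitely many nonzero coefficients. Let $h\colon S\{x,y\}\to TS\{x\}$ send $x$ to $\pt x$ and $y$ to $\zero$. Applying $h^\dagger$ gives $\pt{\gamma x}=\sum_g p_g\pt{gx}$. By \cref{ex:simple}(1), $p_\gamma=1$ and all other $p_g$ vanish. The same holds for the $q_g$, by symmetry. Now apply $T$ to the homomorphism $S\{x,y\}\to A$ that sends $x$ to $a$ and $y$ to $b$.

(2) Let $\mT=\mA^R$. By the claim, $\gamma(\tfrac12\pt x+\tfrac12\pt y)=\sum_g p_g\pt{gx}+\sum_g q_g\pt{gy}$ for suitable coefficients. Exchanging $x$ and $y$ shows that $p_g=q_g$. Identifying $y$ with $x$ gives $\pt{\gamma x}=\sum_g 2p_g\pt{gx}$. So $p_\gamma=\tfrac12$ and all other $p_g$ vanish. We conclude as in (1).\qed

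\subsection{Proof of \texorpdfstring{\cref{prop:upper}}{the upper bound}}
(1) Composites of finitary functors are finitary. A finitary functor is the left Kan extension of its restriction to the finite ordinals, and each of its elements comes from a finite ordinal.

A distributive law is therefore determined by its restriction to $\mathcal X$, and this restriction passes all tests. Conversely, let a candidate $\delta$ pass all tests. Its components at finite ordinals are natural, so they extend uniquely to a natural transformation $\delta'\colon ST\to TS$. Every element of $STX$ comes from some $STm$, so the naturality tests give $\delta_X=\delta'_X$ for all $X\in\mathcal X$. Each axiom compares two natural transformations out of a finitary functor, so it holds as soon as it holds at the finite ordinals. There it involves only $\delta_m$, $\delta_{Sm}$, and $\delta_{Tm}$, and it is guaranteed by the remaining tests. The argument for weak laws is the same.

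(2) Every set obtained from a finite ordinal by applying $S$ and $T$ finitely often is a quotient of a computable set of terms by a recursively enumerable equivalence relation, uniformly in the presentations. This is also true for $\mDQ$, where we use rational combinations as terms. The units, the multiplications, and the actions of the functors are computable on terms.

A candidate is thus coded by a function $\NN\to\NN$ that respects these equivalence relations. The tests can be enumerated effectively. Passing a given test is an arithmetical condition on the code, uniformly in the test. By (1), the existence of a law, or of a weak law, is $\Sigma^1_1$.

Each test consults only finitely many values of a candidate. So a finite set of tests is passed by some candidate iff two conditions hold. First, candidates exist at all, that is, $TSX$ is nonempty whenever $STX$ is, for $X\in\mathcal X$. Second, some finite partial code that respects the equivalence relations passes these tests. Both conditions are arithmetical, and hence so is the existence of a finite refutation.\qed

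\subsection{Proof of \texorpdfstring{\cref{prop:weak}}{the statement on weak laws}}
Let $\delta$ be a weak law, and put $e=\delta\circ\eta^{\mS}T\colon T\to TS$. We must show that $e=T\eta^{\mS}$. The axiom for $\eta^{\mT}$ gives $e(\pt x)=\pt x$, where on the right $x$ is regarded as a generator of $SX$.

Let $t\in TX$ have weight $1$. The map $X\to\{\bullet\}$ sends $t$ to $\pt\bullet$. By naturality and \eqref{eq:supp}, $e(t)$ has weight $1$, and each element of its support is sent to the generator $\bullet$ of $S\{\bullet\}$. By \cref{ex:simple}(1) and (2), each such element is itself a generator. So we may regard $e(t)$ as an element of $TX$, of weight $1$, that depends naturally on $t$.

Suppose that $X$ is finite and nonempty, and that $t$ is the subset $X$ itself or the uniform distribution on $X$. Then $e(t)$ is invariant under all permutations of $X$, so $e(t)=t$. Every nonempty finite subset, and every rational distribution, is an image of such a $t$. This settles the cases $\Pfp$ and $\mDQ$.

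For $\mD$, let $\phi(s)$ be the coefficient of $x$ in $e(s\pt x+(1-s)\pt y)$. By naturality, a subset that has probability $s$ under any distribution $t$ has probability $\phi(s)$ under $e(t)$. Hence $\phi$ is monotone. It is the identity on rationals, so it is the identity, and $e(t)=t$ for all $t$.

For $\Pf$ it remains to consider the empty set. Let $X=\{x\}$ and $\mathbf t=\{\emptyset,\{x\}\}\in TTX$. Since $\mathbf t$ is nonempty, $e_{TX}(\mathbf t)=T\eta^{\mS}(\mathbf t)$ by the above. Evaluating the axiom for $\mu^{\mT}$ at $\eta^{\mS}(\mathbf t)$ therefore gives
\[
\{x\}=e_X(\{x\})=e_X(\emptyset)\cup e_X(\{x\}).
\]
So $e_X(\emptyset)\subseteq\{x\}$. By naturality, $e_X(\emptyset)$ is the image of $e_\emptyset(\emptyset)\subseteq S\emptyset$, and this image does not contain $x$ by \cref{ex:simple}(3). Hence $e_\emptyset(\emptyset)$ is empty, and by naturality so is $e_Y(\emptyset)$ for every set $Y$.\qed

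\end{document}
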